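\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\CG}{\mathbb{C}[\Gamma]}
\newcommand{\hG}{\widehat{G}}
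\newcommand{\hGa}{\widehat{\Gamma}}

\title[Short proofs of noncommutative de Leeuw theorems]{Short proofs of the local and multilinear noncommutative de Leeuw restriction theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a unimodular locally compact group, $\Gamma$ a discrete subgroup and $m\in C_b(G)$. The local de Leeuw theorem of Caspers, Janssens, Krishnaswamy-Usha and Miaskiwskyi bounds the $L_p$-multiplier norm of $m|_\Gamma$ by that of $m$, up to an explicit factor that depends on the support of $m|_\Gamma$. We give a short proof, with the same factor, for all $1\le p<\infty$. The known proof rests on the theory of almost multiplicative maps. We replace that theory by the arithmetic-geometric mean inequality for two numbers and the uniform convexity of $L_p$.

The same lemma yields the multilinear restriction theorem. For real reductive groups we derive the known estimate of the factor from the volume growth of balls, without orbital integrals. For $\mathrm{SL}(n,\mathbb{R})$ with $n\geq 3$ this also improves the exponent.
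\end{abstract}

\maketitle

\section{Introduction}

De Leeuw \cite{DeLeeuw} showed in 1965 that restricting a continuous $p$-multiplier on $\mathbb{R}^n$ to a subgroup does not increase its multiplier norm. The question makes sense for any unimodular locally compact group $G$. A symbol $m\in C_b(G)$ then defines a Fourier multiplier $T_m$ on the noncommutative $L_p$-space $L_p(\hG)$ of the group von Neumann algebra. Caspers, Parcet, Perrin and Ricard \cite{CPPR} proved the restriction theorem for a discrete subgroup $\Gamma<G$, provided that $G$ has small neighbourhoods of the identity that are almost invariant under conjugation by $\Gamma$. Some hypothesis is expected to be necessary, see \cite{GPPW}.

Caspers, Janssens, Krishnaswamy-Usha and Miaskiwskyi \cite{CJKM} found an inequality that holds for every pair $\Gamma<G$. It involves the following quantities. As in \cite{CJKM}, the group $G$ is always second countable and unimodular, with Haar measure $\mu$.

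\begin{definition}[\cite{CJKM}]\label{Dfn=Delta}
For nonempty $F\subseteq G$ and a relatively compact neighbourhood $V$ of the identity $e$, put
\[
\delta_F(V)=\frac{\mu\big(\bigcap_{s\in F}sVs^{-1}\big)}{\mu(V)},\qquad
\delta_F=\sup_{\cV}\,\liminf_{V\in\cV}\delta_F(V).
\]
Here $\cV$ runs over the neighbourhood bases at $e$ that consist of symmetric sets. For $U\subseteq\Gamma$, let $c(U)$ be the infimum of $\delta_F^{1/2}$ over the finite nonempty sets $F\subseteq U$, with $c(\emptyset)=1$.
\end{definition}

Our main purpose is to give a simple proof of their main result.

\begin{thmA}
If $\Gamma<G$ is discrete, $m\in C_b(G)$ and $1\le p<\infty$, then
\[
c(\supp(m|_\Gamma))\,\Vert T_{m|_\Gamma}:L_p(\hGa)\to L_p(\hGa)\Vert\le\Vert T_m:L_p(\hG)\to L_p(\hG)\Vert .
\]
\end{thmA}

We keep the scheme of \cite{CPPR} and \cite{CJKM}. One embeds $L_q(\hGa)$ in $L_q(\hG)$ by $x\mapsto x|k_V|^{2/q}$, where $k_V$ is the normalized Fourier transform of $1_V$. The difficulty is that the power $|k_V|^{2/q}$ no longer has its frequencies in $V$. In \cite[Proposition 3.9]{CJKM} this is handled by quoting Claim B of \cite{CPPR}. That claim rests on \cite[Section 1]{CPPR}, which combines an inequality for almost multiplicative maps, a generalized Powers--St\o rmer inequality, an induction over dyadic exponents and operator convexity. Exponents below $2$ need a further argument \cite[Lemma 3.1]{CPR}. The intertwining property was later extended to nonunimodular groups in \cite{Vos}, and Theorem A is applied in \cite{JO}, but we know of no other proof of the theorem.

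Here all of these operator inequalities are replaced by Lemma \ref{Lem=Key}, which comes down to
\begin{equation}\label{Eqn=AMGM}
2\alpha\beta\le|\alpha|^{2/q}|\beta|^{2/q'}+|\alpha|^{2/q'}|\beta|^{2/q},\qquad \alpha,\beta\in\mathbb{R},\quad \tfrac1q+\tfrac1{q'}=1 .
\end{equation}
This case of the arithmetic-geometric mean inequality is familiar from the comparison of the Wigner--Yanase and Wigner--Yanase--Dyson skew informations, see for instance \cite{Yanagi}. Summing a scalar inequality against joint spectral weights is also a classical device, compare \cite{Connes}. The new point is that, together with uniform convexity, this is enough to localize $|k_V|^{2/q}$. We also shorten the lower bound for the embedding, by reading off a function on the set $\bigcap_{s\in F}sVs^{-1}$ instead of estimating a Gram matrix.

We also reprove the other two theorems that are stated in the introduction of \cite{CJKM}. Neither is needed for Theorem A. For a real reductive Lie group let $B^G_\rho=\{g\in G\mid\Vert\Ad_g\Vert\le\rho\}$, and let $d$ be the largest dimension of a nilpotent adjoint orbit.

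\begin{thmB}
If $G$ is a real reductive Lie group and $\rho>1$, then
\[
\delta_{B^G_\rho}\ge\rho^{-D}\ge\rho^{-d/2},
\]
where $D$ is the volume growth exponent defined in \eqref{Eqn=D}.
\end{thmB}

The bound $\rho^{-d/2}$ is obtained in \cite[Sections 8--10]{CJKM} from limits of orbital integrals. We instead average the indicator of a Euclidean ball over a large ball in $\Ad(G)$ and take a level set, as in Namioka's construction of F\o lner sets \cite{Namioka}. For $\mathrm{SL}(n,\mathbb{R})$ we have $D=\lfloor n^2/4\rfloor$, whereas $d/2=n(n-1)/2$.

\begin{thmC}
Suppose that $\Gamma<G$ is discrete with $c(\Gamma)=1$, that $m\in C_b(G^{\times n})$, and that $1\le p,p_1,\ldots,p_n<\infty$ satisfy $p^{-1}=\sum_jp_j^{-1}$. Then
\[
\Vert T_{m|_{\Gamma^{\times n}}}:L_{p_1}(\hGa)\times\cdots\times L_{p_n}(\hGa)\to L_p(\hGa)\Vert\le
\Vert T_m:L_{p_1}(\hG)\times\cdots\times L_{p_n}(\hG)\to L_p(\hG)\Vert .
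\]
\end{thmC}

For Theorem C we use the idea from \cite{CJKM} of smoothing $m$ into an average of nested linear multipliers. The estimates then come from Lemma \ref{Lem=Key} again.

\vspace{0.3cm}

\noindent {\it Structure of the paper.} Section \ref{Sect=Prelim} lists the standard facts that we use. Section \ref{Sect=A} contains the whole proof of Theorem A. Theorem C is proved in Section \ref{Sect=C}, and Theorem B, independently, in Section \ref{Sect=B}. No result of \cite{CJKM} or \cite{CPPR} is assumed. Statements in those papers are numbered as in their arXiv versions.

\section{\texorpdfstring{Noncommutative $L_p$-spaces and Fourier multipliers}{Noncommutative Lp-spaces and Fourier multipliers}}\label{Sect=Prelim}

\subsection{\texorpdfstring{Noncommutative $L_p$-spaces}{Noncommutative Lp-spaces}}
Let $M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and let $\Vert a\Vert_q=\tau(|a|^q)^{1/q}$. We use H\"older's inequality, duality and Riesz--Thorin interpolation for the spaces $L_q(M)$, see \cite{PisierXu}. H\"older's inequality is sharp, so that $\Vert a\Vert_q=\sup\{\Vert ab\Vert_2\mid\Vert b\Vert_r\le1\}$ when $\frac1q+\frac1r=\frac12$.

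For $1<q<\infty$ the space $L_q(M)$ is uniformly convex, by Clarkson's inequalities \cite[Section 5]{PisierXu}. That is, for sequences $a_i,b_i$ in its unit ball,
\begin{equation}\label{Eqn=UC}
\Vert a_i+b_i\Vert_q\to2\quad\Longrightarrow\quad\Vert a_i-b_i\Vert_q\to0 .
\end{equation}
We also use the Araki--Lieb--Thirring inequality \cite{Kosaki}, in the case given by the three lines lemma for $z\mapsto a^zb^z$:
\begin{equation}\label{Eqn=ALT}
\Vert a^{2/q}b^{2/q}\Vert_q\le\Vert ab\Vert_2^{2/q},\qquad a,b\in M^+,\quad 2\le q<\infty .
\end{equation}

\subsection{Group von Neumann algebras}
Let $\lambda$ be the left regular representation of $G$ and $\lambda(f)=\int_Gf(s)\lambda(s)\,ds$. The algebra $\cL(G)=\lambda(G)''$ carries the Plancherel trace $\tau$, for which $\Vert\lambda(f)\Vert_2=\Vert f\Vert_{L_2(G)}$. Its $L_q$-spaces are denoted by $L_q(\hG)$. The elements $\lambda(f)$ with $f\in C_c(G)\ast C_c(G)$ span a dense subspace of $L_q(\hG)\cap L_r(\hG)$ for all $1\le q,r<\infty$. For $q<\infty$, left and right multiplication by $\lambda(s)$ are isometries of $L_q(\hG)$ that depend strongly continuously on $s$.

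Since $\lambda|_\Gamma$ is a multiple of the regular representation of $\Gamma$, we have $\CG\subseteq C^*_r(\Gamma)\subseteq\cL(G)$. We write $\tau_\Gamma$ and $\Vert\cdot\Vert_{q,\Gamma}$ for the trace and the norms belonging to $\Gamma$. From now on $\tau$ and $\Vert\cdot\Vert_q$ refer to $G$. The frequency support of $x=\sum_sx_s\lambda(s)\in\CG$ is the finite set $\{s\mid x_s\ne0\}$.

\subsection{Fourier multipliers}
A function $m\in C_b(G)$ is a $p$-multiplier if $T_m\lambda(f)=\lambda(mf)$, for $f\in C_c(G)\ast C_c(G)$, defines a bounded map on $L_p(\hG)$. We denote its norm by $\Vert T_m\Vert_{p\to p}$. Unbounded maps have norm $\infty$, and $0\cdot\infty=0$. By the density above, the extensions of $T_m$ for different exponents are compatible. Plancherel's identity and interpolation give
\begin{equation}\label{Eqn=RT}
\Vert T_m\Vert_{q\to q}\le\Vert m\Vert_\infty^{1-\theta}\,\Vert T_m\Vert_{p\to p}^{\theta},\qquad\frac1q=\frac{1-\theta}2+\frac\theta p,\quad0<\theta<1 .
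\end{equation}
As $T_{\overline m}$ is the Hilbert space adjoint of $T_m$, we have, on $G$ and likewise on $\Gamma$,
\begin{equation}\label{Eqn=Dual}
\Vert T_m\Vert_{q\to q}=\Vert T_{\overline m}\Vert_{q'\to q'},\qquad1<q<\infty .
\end{equation}

Let $P(G)$ be the set of continuous positive definite functions $\zeta$ with $\zeta(e)=1$. They satisfy $|\zeta|\le1$, and every neighbourhood of $e$ contains the support of one of them. For $\zeta\in P(G)$ the map $T_\zeta$ is unital, completely positive and trace preserving on $\cL(G)$, see \cite{DCH}. It is therefore a contraction on every $L_q(\hG)$.

\section{Theorem A: Local restriction of linear multipliers}\label{Sect=A}

Throughout, $V$ is a relatively compact, symmetric, measurable neighbourhood of $e$ with $V^2\cap\Gamma=\{e\}$. Its left translates by $\Gamma$ are then pairwise disjoint, and so are its right translates. Put
\[
k_V=\mu(V)^{-1/2}\lambda(1_V),\qquad h_V=|k_V| .
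\]
The operator $k_V$ is bounded and self-adjoint, and $\Vert k_V\Vert_2=1$. A sequence $\cV$ of such sets is called \emph{shrinking} if it is eventually inside every neighbourhood of $e$.

\subsection{Embeddings}

\begin{proposition}\label{Prop=Embed}
Let $2\le q<\infty$. For $x\in C^*_r(\Gamma)$ we have
\begin{equation}\label{Eqn=Upper}
\Vert xh_V^{2/q}\Vert_q\le\Vert x\Vert_{q,\Gamma},
\end{equation}
with equality if $q=2$. If $0\neq x\in\CG$ has frequency support $F$, then
\begin{equation}\label{Eqn=Lower}
\delta_F(V)^{1/2}\Vert x\Vert_{q,\Gamma}\le\Vert xh_V^{2/q}\Vert_q .
\end{equation}
\end{proposition}

\begin{proof}
The sets $sV$ are disjoint, so Plancherel's identity gives $\Vert xh_V\Vert_2=\Vert xk_V\Vert_2=\Vert x\Vert_{2,\Gamma}$ for $x\in\CG$. This extends to $C^*_r(\Gamma)$ by continuity and settles the case $q=2$. Let $q>2$. By \eqref{Eqn=ALT},
\[
\Vert xh_V^{2/q}\Vert_q=\Vert\,|x|h_V^{2/q}\Vert_q\le\Vert\,|x|^{q/2}h_V\Vert_2^{2/q}=\Vert x\Vert_{q,\Gamma}.
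\]

For \eqref{Eqn=Lower}, let $y\in\CG$ and $W=\bigcap_{s\in F}sVs^{-1}$. We have
\[
xk_Vy=\mu(V)^{-1/2}\lambda(f),\qquad f=\sum_{s\in F}\sum_{t\in\Gamma}x_sy_t1_{sVt}.
\]
For fixed $s\in F$ the sets $sVt$, $t\in\Gamma$, are disjoint, and for $\gamma\in\Gamma$ the set $W\gamma$ lies in the one with $t=s^{-1}\gamma$. Hence the sets $W\gamma$ are disjoint, and on $W\gamma$ the function $f$ is equal to the constant $\sum_sx_sy_{s^{-1}\gamma}=(xy)_\gamma$. This gives the first inequality in
\[
\delta_F(V)^{1/2}\Vert xy\Vert_{2,\Gamma}\le\Vert xk_Vy\Vert_2\le\Vert xh_V^{2/q}\Vert_q\Vert h_V^{2/r}y\Vert_r\le\Vert xh_V^{2/q}\Vert_q\Vert y\Vert_{r,\Gamma},
\]
where $\frac1q+\frac1r=\frac12$. The second is H\"older's inequality for $k_V=h_V^{2/q}\sgn(k_V)h_V^{2/r}$, and the third is \eqref{Eqn=Upper} for $y^*$. Now take the supremum over $\Vert y\Vert_{r,\Gamma}\le1$.
\end{proof}

\subsection{Intertwining}

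\begin{lemma}\label{Lem=Key}
Let $T:\cL(G)\to\cL(G)$ be a positive linear map that is contractive for all the $L_r$-norms, and let $1<q<\infty$. If $k\in\cL(G)$ is self-adjoint with $\Vert k\Vert_2=1$, then
\begin{equation}\label{Eqn=Key}
2\tau(T(k)k)\le\big\Vert T(|k|^{2/q})+|k|^{2/q}\big\Vert_q .
\end{equation}
In particular, if $\tau(T(k_V)k_V)\to1$ along a sequence of sets $V$, then $\Vert T(h_V^{2/q})-h_V^{2/q}\Vert_q\to0$.
\end{lemma}

\begin{proof}
Put $a=|k|^{2/q}$ and $b=|k|^{2/q'}$. We claim that, whatever the value of $\Vert k\Vert_2<\infty$,
\begin{equation}\label{Eqn=Heinz}
2\tau(T(k)k)\le\tau(T(a)b)+\tau(T(b)a).
\end{equation}
Suppose first that $k=\sum_i\alpha_iP_i$ is a finite sum, with mutually orthogonal projections $P_i$ of finite trace. Multiply \eqref{Eqn=AMGM} for the pair $(\alpha_i,\alpha_j)$ by $\tau(T(P_i)P_j)\ge0$ and sum over $i$ and $j$. The result is \eqref{Eqn=Heinz}. In general, round the spectral values of $k$ towards zero to multiples of $1/l$. This gives sums $k_l$ of the above form. By dominated convergence $k_l\to k$ in $L_2$, $|k_l|^{2/q}\to a$ in $L_q$ and $|k_l|^{2/q'}\to b$ in $L_{q'}$, so the claim follows.

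Now $\Vert a\Vert_q=\Vert b\Vert_{q'}=1$, so H\"older's inequality gives $\tau(T(b)a)\le1=\tau(ab)$. Therefore
\[
2\tau(T(k)k)\le\tau\big((T(a)+a)b\big)\le\Vert T(a)+a\Vert_q .
\]
The last assertion follows from \eqref{Eqn=UC}.
\end{proof}

Let $\zeta\in P(G)$ and let $\cV$ be shrinking. Then $\tau(T_\zeta(k_V)k_V)=\mu(V)^{-1}\int_V\zeta\,d\mu\to1$, and so
\begin{equation}\label{Eqn=Local}
\lim_{V\in\cV}\Vert T_\zeta(h_V^{2/q})-h_V^{2/q}\Vert_q=0,\qquad1<q<\infty .
\end{equation}
To pass from $\zeta$ to a general symbol we follow \cite{CPPR} in using a positive definite cut-off and a slightly smaller exponent.

\begin{proposition}\label{Prop=Intertwine}
Let $2<q<p<\infty$, let $m\in C_b(G)$ be a $p$-multiplier and let $\cV$ be shrinking. Then for $x\in\CG$,
\[
\lim_{V\in\cV}\Vert T_m(xh_V^{2/q})-T_{m|_\Gamma}(x)h_V^{2/q}\Vert_q=0 .
\]
\end{proposition}

\begin{proof}
We may take $x=\lambda(s)$. The function $m_s(t)=m(st)-m(s)$ is a $p$-multiplier, with
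\[
T_{m_s}(a)=\lambda(s)^*T_m(\lambda(s)a)-m(s)a .
\]
So we must show that $\Vert T_{m_s}(h_V^{2/q})\Vert_q\to0$. Let $\varepsilon>0$. As $m_s$ is continuous and vanishes at $e$, there is $\zeta\in P(G)$ with $\Vert m_s\zeta\Vert_\infty\le\varepsilon$. By \eqref{Eqn=Local} and \eqref{Eqn=RT},
\[
\limsup_{V\in\cV}\Vert T_{m_s}(h_V^{2/q})\Vert_q=\limsup_{V\in\cV}\Vert T_{m_s}T_\zeta(h_V^{2/q})\Vert_q\le\Vert T_{m_s\zeta}\Vert_{q\to q}\le\varepsilon^{1-\theta}\Vert T_{m_s}\Vert_{p\to p}^\theta .
\]
Since $\theta<1$ depends only on $p$ and $q$, we conclude by letting $\varepsilon\to0$.
\end{proof}

\subsection{Proof of Theorem A}
For $p=2$ the two norms are $\sup_\Gamma|m|$ and $\sup_G|m|$, and there is nothing to prove. Let $p\ne2$, assume that $m$ is a $p$-multiplier, and put $c=c(\supp(m|_\Gamma))$. We claim that for $q$ strictly between $2$ and $p$,
\begin{equation}\label{Eqn=q}
c\,\Vert T_{m|_\Gamma}(x)\Vert_{q,\Gamma}\le\Vert T_m\Vert_{q\to q}\Vert x\Vert_{q,\Gamma},\qquad x\in\CG .
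\end{equation}

Let $2<q<p$. We may assume that $T_{m|_\Gamma}(x)\ne0$. Its frequency support $F$ is a finite subset of $\supp(m|_\Gamma)$. By Definition \ref{Dfn=Delta} there is a shrinking sequence $\cV$ with $\liminf_{V\in\cV}\delta_F(V)\ge c^2$. Applying \eqref{Eqn=Lower}, Proposition \ref{Prop=Intertwine} and \eqref{Eqn=Upper} in turn, we get
\[
c\,\Vert T_{m|_\Gamma}(x)\Vert_{q,\Gamma}\le\limsup_{V\in\cV}\Vert T_{m|_\Gamma}(x)h_V^{2/q}\Vert_q=\limsup_{V\in\cV}\Vert T_m(xh_V^{2/q})\Vert_q\le\Vert T_m\Vert_{q\to q}\Vert x\Vert_{q,\Gamma}.
\]

If $p<q<2$, choose $r\in(p,q)$. Then $\overline m$ is an $r'$-multiplier with $2<q'<r'<\infty$, and $\overline m|_\Gamma$ has the same support as $m|_\Gamma$. So \eqref{Eqn=q} holds for $\overline m$ and $q'$. By \eqref{Eqn=Dual} it holds for $m$ and $q$.

Finally let $q\to p$ in \eqref{Eqn=q}. The $L_q(\hGa)$-norm of an element of $\CG$ is continuous in $q$, and $\limsup_{q\to p}\Vert T_m\Vert_{q\to q}\le\Vert T_m\Vert_{p\to p}$ by \eqref{Eqn=RT}. As $\CG$ is dense in $L_p(\hGa)$, the theorem follows. \qed

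\begin{remark}
Lemma \ref{Lem=Key} loses nothing quantitatively. For $q\ge2$, Clarkson's inequality states that $\Vert a+b\Vert_q^q+\Vert a-b\Vert_q^q\le2^q$ on the unit ball of $L_q$. Together with \eqref{Eqn=Key} it gives
\[
\big\Vert T(|k|^{2/q})-|k|^{2/q}\big\Vert_q\le2\big(q(1-\tau(T(k)k))\big)^{1/q}\le3\,\Vert T(k)-k\Vert_2^{1/q},
\]
which is the rate obtained in \cite[Corollary 1.3]{CPPR}.
\end{remark}

\begin{remark}
As observed in \cite{CJKM}, the completely bounded versions of Theorems A and C follow by applying them to $\Gamma\times S_\infty<G\times S_\infty$, where $S_\infty$ is the group of finitely supported permutations of $\mathbb{N}$. The constant is unchanged, because small neighbourhoods of the identity lie in $G\times\{e\}$.
\end{remark}

\section{Theorem C: Restriction of multilinear multipliers}\label{Sect=C}

\subsection{Multilinear Fourier multipliers}
For $m\in C_b(G^{\times n})$ and $f_j\in C_c(G)\ast C_c(G)$ one sets
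\[
T_m(\lambda(f_1),\ldots,\lambda(f_n))=\int_{G^{\times n}}m(s)f_1(s_1)\cdots f_n(s_n)\lambda(s_1\cdots s_n)\,ds .
\]
Fix the exponents of Theorem C, write $\Vert T_m\Vert$ for the corresponding norm, and assume that it is finite. Convolution with an approximate identity shows that the formula then holds for all $f_j\in C_c(G)$ with $\lambda(f_j)\in L_{p_j}(\hG)$.

We use the Fourier algebra $A(G)$, see \cite{Eymard}. It is spanned by $A(G)\cap P(G)$. Inversion and translations act on it isometrically, and translation is norm continuous. Moreover $\Vert T_\varphi\Vert_{q\to q}\le\Vert\varphi\Vert_{A(G)}$ for all $q$.

\subsection{Asymptotic commutation}
The group $\Gamma$ is countable. Exhaust it by increasing finite sets $F_i\ni e$. Since $c(\Gamma)=1$, there is a shrinking sequence $\cV=(V_i)$ with $\delta_{F_i}(V_i)\to1$. Along this sequence
\begin{equation}\label{Eqn=SAIN}
\tau(\lambda(s)k_V\lambda(s)^*k_V)=\frac{\mu(sVs^{-1}\cap V)}{\mu(V)}\to1,\qquad s\in\Gamma .
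\end{equation}
We drop the index $V$ from $k_V$ and $h_V$. We write $a\approx b$ in $L_q$ if $\Vert a-b\Vert_q\to0$ along $\cV$.

\begin{lemma}\label{Lem=Commute}
Let $1\le q<\infty$, $x\in C^*_r(\Gamma)$, $s\in\Gamma$ and $\varphi\in A(G)$. Then:
\begin{itemize}
\item[(i)] $xh^{2/q}\approx h^{2/q}x$ in $L_q$;
\item[(ii)] $T_\varphi(\lambda(s)h^{2/q})\approx\varphi(s)\lambda(s)h^{2/q}$ in $L_q$;
\item[(iii)] $\Vert xh^{2/q}\Vert_q\to\Vert x\Vert_{q,\Gamma}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By linearity and density we may take $x=\lambda(s)$. For $q>1$, apply Lemma \ref{Lem=Key} to conjugation by $\lambda(s)$, using \eqref{Eqn=SAIN}. For $q=1$, use $[x,h^2]=[x,h]h+h[x,h]$.

(ii) By translation and linearity we may take $s=e$ and $\varphi\in P(G)$. For $q>1$ this is \eqref{Eqn=Local}. For $q=1$, note that $T_\varphi(k)\approx k$ in $L_2$ by Plancherel's identity, so that $T_\varphi(k)^2\approx k^2=h^2$ in $L_1$. Kadison's inequality $T_\varphi(k)^2\le T_\varphi(k^2)$ then gives
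\[
\Vert T_\varphi(k^2)-T_\varphi(k)^2\Vert_1=1-\Vert T_\varphi(k)\Vert_2^2\to0 .
\]

(iii) Let $x=w|x|$ be the polar decomposition. The elements $x_1=w|x|^{1/2}$ and $x_2=|x|^{1/2}$ lie in $C^*_r(\Gamma)$, and $xh^{2/q}\approx(x_1h^{1/q})(x_2h^{1/q})$ in $L_q$ by (i). Hence \eqref{Eqn=Upper} yields
\[
\limsup\Vert xh^{2/q}\Vert_q\le\Vert x_1\Vert_{2q,\Gamma}\Vert x_2\Vert_{2q,\Gamma}=\Vert x\Vert_{q,\Gamma}.
\]
This bound is trivially true for the exponent $\infty$, with $h^0=1$. For $y\in C^*_r(\Gamma)$, polarizing the equality case of \eqref{Eqn=Upper} gives
\[
\tau_\Gamma(y^*x)=\tau(hy^*xh)=\tau\big((yh^{2/q'})^*xh^{2/q}\big).
\]
Thus $|\tau_\Gamma(y^*x)|\le\Vert y\Vert_{q',\Gamma}\liminf\Vert xh^{2/q}\Vert_q$. Take the supremum over $\Vert y\Vert_{q',\Gamma}\le1$, using Kaplansky's density theorem if $q=1$.
\end{proof}

\subsection{Proof of Theorem C}
Let $\varphi\in A(G)\cap C_c(G)$ be nonnegative with integral $1$, and put
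\[
m_\varphi(s)=\int_{G^{\times n}}m(s_1t_1,\,t_1^{-1}s_2t_2,\,\ldots,\,t_{n-1}^{-1}s_nt_n)\,\varphi(t_1)\cdots\varphi(t_n)\,dt .
\]
Then $T_{m_\varphi}(a_1,\ldots,a_n)$ is the corresponding average of
\[
T_m\big(a_1\lambda(t_1),\,\lambda(t_1)^*a_2\lambda(t_2),\,\ldots,\,\lambda(t_{n-1})^*a_n\lambda(t_n)\big)\lambda(t_n)^*,
\]
so $\Vert T_{m_\varphi}\Vert\le\Vert T_m\Vert$. Let $x_1,\ldots,x_n\in\CG$. By Lemma \ref{Lem=Commute}(iii) and Lemma \ref{Lem=Multi} below,
\[
\Vert T_{m_\varphi|_{\Gamma^{\times n}}}(x_1,\ldots,x_n)\Vert_{p,\Gamma}=\lim_{V\in\cV}\Vert T_{m_\varphi}(x_1h^{2/p_1},\ldots,x_nh^{2/p_n})\Vert_p\le\Vert T_m\Vert\prod_{j=1}^n\Vert x_j\Vert_{p_j,\Gamma}.
\]
As the support of $\varphi$ shrinks to $e$, we have $m_\varphi\to m$ pointwise. The left hand side involves only finitely many values of the symbol, so the inequality passes to $m$. The theorem follows by density. \qed

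\begin{lemma}\label{Lem=Multi}
For $x_1,\ldots,x_n\in\CG$ we have, in $L_p$,
\[
T_{m_\varphi}(x_1h^{2/p_1},\ldots,x_nh^{2/p_n})\approx T_{m_\varphi|_{\Gamma^{\times n}}}(x_1,\ldots,x_n)\,h^{2/p}.
\]
\end{lemma}

\begin{proof}
For $t\in G$ let $\varphi_t(s)=\varphi(s^{-1}t)$. The substitution $g_j=s_1\cdots s_jt_j$ gives
\[
m_\varphi=\int_{G^{\times n}}\widetilde m(g)\psi_g\,dg,\qquad
\psi_g(s)=\prod_{j=1}^n\varphi_{g_j}(s_1\cdots s_j),
\]
where $\widetilde m(g)=m(g_1,g_1^{-1}g_2,\ldots,g_{n-1}^{-1}g_n)$. Evaluating on the elements $\lambda(f_j)$ shows that
\begin{equation}\label{Eqn=Nest}
T_{\psi_g}(a_1,\ldots,a_n)=T_{\varphi_{g_n}}\big(\cdots T_{\varphi_{g_2}}\big(T_{\varphi_{g_1}}(a_1)a_2\big)\cdots a_n\big).
\end{equation}
Hence $T_{\psi_g}$ is continuous in $g$ and has norm at most $\Vert\varphi\Vert_{A(G)}^n$.

We may take $x_j=\lambda(r_j)$ with $r=(r_1,\ldots,r_n)\in\Gamma^{\times n}$. Fix a compactly supported $\zeta\in P(G)\cap A(G)$. There is a compact set $C\subseteq G^{\times n}$ such that $\psi_g$ vanishes on $\prod_jr_j\supp\zeta$ for $g\notin C$. Therefore
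\begin{equation}\label{Eqn=Average}
T_{m_\varphi}(a_1,\ldots,a_n)=\int_C\widetilde m(g)\,T_{\psi_g}(a_1,\ldots,a_n)\,dg
\end{equation}
whenever $a_j=\lambda(r_j)T_\zeta(b_j)$ with $b_j\in L_{p_j}(\hG)$. Indeed, this is Fubini's theorem when $b_j=\lambda(f_j)$, and both sides are continuous in each $b_j$.

Take $b_j=h^{2/p_j}$, so that $a_j\approx\lambda(r_j)h^{2/p_j}$ by Lemma \ref{Lem=Commute}(ii). Evaluate \eqref{Eqn=Nest} from the inside out. At each step Lemma \ref{Lem=Commute}(i) moves the powers of $h$ to the right, and Lemma \ref{Lem=Commute}(ii) replaces the next multiplier by a scalar. For each $g$ this gives
\[
T_{\psi_g}(a_1,\ldots,a_n)\approx\psi_g(r)\lambda(r_1\cdots r_n)h^{2/p}\quad\text{in }L_p .
\]
Dominated convergence in \eqref{Eqn=Average} yields $T_{m_\varphi}(a_1,\ldots,a_n)\approx m_\varphi(r)\lambda(r_1\cdots r_n)h^{2/p}$. Since $T_{m_\varphi}$ is bounded and $a_j\approx x_jh^{2/p_j}$, the lemma follows.
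\end{proof}

\section{\texorpdfstring{Theorem B: Estimating $\delta$ by volume growth}{Theorem B: Estimating delta by volume growth}}\label{Sect=B}

Let $(G,K,\theta,B)$ be a real reductive Lie group in the sense of \cite[\S VII.2]{Knapp}, with Cartan decomposition $\fg=\fk\oplus\fp$. Norms of vectors and operators refer to the inner product $-B(X,\theta Y)$ on $\fg$. Let $\fa$ be a maximal abelian subspace of $\fp\cap[\fg,\fg]$. Let $\Sigma^+$ be a system of positive restricted roots, with multiplicities $m_\alpha=\dim\fg_\alpha$. Put
\begin{equation}\label{Eqn=D}
\cP=\{X\in\fa\mid0\le\alpha(X)\le1\text{ for all }\alpha\in\Sigma^+\},\qquad
D=\max_{X\in\cP}\sum_{\alpha\in\Sigma^+}m_\alpha\alpha(X).
\end{equation}

\subsection{The volume of balls}
The group $H=\Ad(G)$ is closed in $\mathrm{GL}(\fg)$. Its identity component $H^0$ is the adjoint group of $[\fg,\fg]$, and $H$ is a finite union of translates of $H^0$ by isometries from $\Ad(K)$. Every $g\in H$ preserves $B$. So $|\det g|=1$, and the transpose of $g$ is $\theta g^{-1}\theta$, whence $\Vert g^{-1}\Vert=\Vert g\Vert$. For $R>1$ the set
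\[
H_R=\{g\in H\mid\Vert g\Vert\le R\}=\Ad(B_R^G)
\]
is thus a compact symmetric neighbourhood of the identity, and $H_\rho H_R\subseteq H_{\rho R}$.

Let $\nu$ be a left Haar measure on $H$. In the coordinates $k_1e^{\ad X}k_2$ on $H^0$, with $X$ in the positive Weyl chamber, its density is proportional to $\prod_{\alpha\in\Sigma^+}(\sinh\alpha(X))^{m_\alpha}$, see \cite[Chapter I, Theorem 5.8]{Helgason}. Such an element belongs to $H_R$ exactly when $X\in(\log R)\cP$. As $\sinh t\le e^t$, there is a constant $C$ with
\begin{equation}\label{Eqn=Growth}
0<\nu(H_R)\le C(\log R)^{\dim\fa}R^D,\qquad R>1 .
\end{equation}

The comparison of $D$ with $d$ uses the classical principal $\mathfrak{sl}_2$-triple, compare \cite{KostantRallis}.

\begin{lemma}\label{Lem=Dd}
We have $D\le d/2$.
\end{lemma}

\begin{proof}
Clearly $D\le N:=\sum_{\alpha\in\Sigma^+}m_\alpha$. We may assume that $N>0$, and it suffices to find a nilpotent orbit of dimension $2N$. For each simple root $\alpha_i$ choose $0\ne E_i\in\fg_{\alpha_i}$. For $i\ne j$ we have $[E_i,\theta E_j]=0$, because $\alpha_i-\alpha_j$ is not a root. The bracket $[E_i,\theta E_i]$ is a nonzero multiple of the vector in $\fa$ dual to $\alpha_i$ \cite[Proposition 6.52]{Knapp}, so these brackets form a basis of $\fa$.

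Define $Z\in\fa$ by $\alpha_i(Z)=2$ for all $i$, and write $Z=\sum_ic_i[E_i,\theta E_i]$. Then $X=\sum_iE_i$ and $Y=\sum_ic_i\theta E_i$ satisfy
\[
[Z,X]=2X,\qquad[Z,Y]=-2Y,\qquad[X,Y]=Z .
\]
All eigenvalues of $\ad Z$ are even. Hence on each irreducible $\mathfrak{sl}_2$-summand of $\fg$, both $\ad Z$ and $\ad X$ have a one-dimensional kernel. The orbit of the nilpotent element $X$ therefore has dimension $\operatorname{rank}(\ad X)=\operatorname{rank}(\ad Z)=2N$.
\end{proof}

\subsection{Proof of Theorem B}
Let $0<\gamma<\rho^{-D}$. There is $R>1$ with
\begin{equation}\label{Eqn=Ratio}
\nu(H_R)>\gamma\,\nu(H_{\rho R}).
\end{equation}
Otherwise $0<\nu(H_\rho)\le\gamma^j\nu(H_{\rho^{j+1}})$ for all $j$, while the right hand side tends to $0$ by \eqref{Eqn=Growth}.

Let $\Lambda$ be Lebesgue measure on $\fg$ and let $\Omega\subseteq\fg$ be the open unit ball. For $S>1$ put
\[
f_S(X)=\int_{H_S}1_\Omega(g^{-1}X)\,d\nu(g),\qquad X\in\fg .
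\]
This function is even, has bounded support and is maximal at $0$. It is lower semicontinuous by Fatou's lemma. As $H$ preserves $\Lambda$,
\[
\int_0^\infty\Lambda(\{f_S>t\})\,dt=\int_\fg f_S\,d\Lambda=\nu(H_S)\Lambda(\Omega).
\]
By \eqref{Eqn=Ratio} there is thus $t>0$ such that $U=\{f_{\rho R}>t\}$ satisfies $\Lambda(\{f_R>t\})>\gamma\Lambda(U)$.

For $s\in H_\rho$ we have $H_R\subseteq sH_{\rho R}$, and hence $f_R(X)\le f_{\rho R}(s^{-1}X)$. It follows that
\[
\{f_R>t\}\subseteq W:=\bigcap_{s\in H_\rho}sU,\qquad\text{so that}\qquad\Lambda(W)>\gamma\Lambda(U).
\]
In particular $U$ is nonempty, so it is a bounded symmetric open neighbourhood of $0$. The set $W$ is open because $H_\rho$ is compact.

We return to the group by the exponential map, as in \cite{CJKM} and \cite{JO}. For small $\varepsilon>0$ the sets $V_\varepsilon=\exp(\varepsilon U)$ form a symmetric neighbourhood basis at $e$. The exponential map is equivariant and is a diffeomorphism near $0$, where it pulls $\mu$ back to a measure with continuous positive density. Therefore
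\[
\delta_{B^G_\rho}(V_\varepsilon)=\frac{\mu(\exp(\varepsilon W))}{\mu(\exp(\varepsilon U))}\longrightarrow\frac{\Lambda(W)}{\Lambda(U)}>\gamma\qquad(\varepsilon\to0).
\]
Letting $\gamma\to\rho^{-D}$ gives $\delta_{B^G_\rho}\ge\rho^{-D}$, and Lemma \ref{Lem=Dd} completes the proof. \qed

\begin{remark}
For $G=\mathrm{SL}(n,\mathbb{R})$ the sum of the positive roots is $\sum_{l=1}^{n-1}l(n-l)\alpha_l$, and $\cP$ is the simplex given by $\alpha_l\ge0$ and $\sum_l\alpha_l\le1$. Hence $D=\max_ll(n-l)=\lfloor n^2/4\rfloor$. For $n\ge3$ this is smaller than the exponent $n(n-1)/2$ of \cite{CJKM}.
\end{remark}

\end{document}
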